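\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bb}{\mathbf B}\newcommand{\DD}{\mathcal D}\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathcal P}\newcommand{\HH}{\mathcal H}\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}\newcommand{\kk}{\widehat k}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ber}{Ber}\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Sol}{Sol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
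\newtheorem{example}{Example}

\title[Tautological bundles on parabolic moduli stacks]{Tautological bundles on parabolic moduli stacks: residue formulas for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an iterated residue formula for the Euler characteristics of tautological classes on the stack of semistable parabolic $G$-bundles on a curve. The weights are arbitrary, so strictly semistable bundles are allowed. The genus, the number of marked points and the level are also arbitrary, and $G$ is any connected reductive group with torsion-free fundamental group. For $SL_r$, one point and regular weights we recover a theorem of Trapeznikova. The method also gives residue formulas on moduli spaces of parabolic Higgs bundles of every rank.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g$. For a regular parabolic weight $c$, the stable $SL_r$-bundles with a full flag at one point of $C$ form a smooth projective variety $P_0(c)$. Extending her work with Szenes \cite{ST}, Trapeznikova \cite[Theorem 3.3]{Tr1} expressed
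\begin{equation}\label{old}
\chi\big(P_0(c),\LL(k;\lambda)\otimes\pi_!(U_\nu\otimes\mathcal K^{1/2})\big),\qquad g\ge2,
\end{equation}
as a sum of $(r-1)!$ iterated residues at the origin of the Cartan subalgebra. Here $U_\nu$ is a bundle associated to the universal bundle, and $\mathcal K$ is the canonical bundle of $C$.

Regularity of $c$ rules out strictly semistable bundles. It therefore excludes the classical moduli space of semistable bundles with trivial determinant, and in that case the formula does fail (cf.\ \S\ref{rank2}).

Our main result, Theorem \ref{main}, holds for \emph{every} weight in the closed alcove. It also allows any connected reductive group $G$ with torsion-free $\pi_1(G)$, any genus, any number of marked points, any level, and any product of tautological classes. The formula is a finite sum over the intersections $X$ of root hypertori in the maximal torus. Each term is an iterated residue in the directions normal to $X$, followed by a constant term along $X$. For regular weights only the points $X$ contribute, and each wall through $c$ brings in terms of positive dimension. For semistable bundles of rank $r$ and trivial determinant there are $r!$ terms (Corollary \ref{typeA}).

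Our second result, Theorem \ref{higgs}, is a residue formula for the equivariant Euler characteristics of the same classes on moduli spaces of parabolic $SL_r$-Higgs bundles, for all $r$. Such formulas were recently obtained for $r=2,3$ in \cite{Tr2}.

The strategy is as follows. We twist by the $m$th power of the line bundle that defines stability. The Euler characteristic is then a polynomial in $m$, and for large $m$ it equals the index on the stack of all parabolic bundles, which is a finite sum by the theorem of Teleman and Woodward. A wall-crossing argument converts this sum into residues. We determine which residues survive for large $m$, show that they are rational in $m$, and set $m=0$.

\subsection{Remarks}
The index formula of Teleman and Woodward \cite{TW2} is our main input. They also observed that it determines the index on the moduli space by quasi-polynomial extrapolation in the level. Theorem \ref{main} carries out this extrapolation in closed form. The cohomological predecessors of these formulas are due to Witten \cite{Wi}, Jeffrey and Kirwan \cite{JK} and Meinrenken \cite{Me}.

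Diagonal bases and residue formulas for trigonometric sums are due to Szenes \cite{Sz1,Sz2}. Our summation formula, Theorem \ref{sum}, is a deformed residue version of the decomposition formula of Loizides and Meinrenken \cite{LM}, and we prove it directly. The use of a diagonal basis adapted to a wall is taken from \cite{ST}.

In the presence of strictly semistable objects, Karpov and Moreira \cite{KM} and Halpern-Leistner \cite{HL2} give wall-crossing relations between Euler characteristics, while Felisetti and Trapeznikova \cite{FT} compute pairings in intersection cohomology. To our knowledge, a closed residue formula for the Euler characteristics themselves was not known. For line bundles on Higgs moduli spaces, \cite{AGP,HL1} give a sum over the implicitly defined solutions of Bethe equations, and we use their computation in \S\ref{Shiggs}.

Two restrictions remain. The formula is false without the hypothesis on $\pi_1(G)$ (Remark \ref{pgl}), and we treat Higgs bundles only for $SL_r$ and regular weights.

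\subsection{The residue formula for rank 2}\label{rank2}
Let $G=SL_2$ with one marked point, and let $k,\lambda\in\Z$ with $\kk=k+2\ne0$. Let $E$ be the push-forward along $C$ of the $2j$th symmetric power of the universal bundle, twisted by $\mathcal K^{1/2}$. Put $q=e^u$, $\phi(u)=\sum_{|i|\le j}q^i$ and
\[
f=(-1)^g\frac{(2\kk-4\delta\phi''(u))^g\,q^{\lambda+g}}{(1-q)^{2g-1}},\qquad y=e^{\kk u-2\delta\phi'(u)} .
\]
For a regular weight, the Euler characteristic of $\LL(k;\lambda)\otimes e^{\delta E}$ is the first term of
\begin{equation}\label{r2}
\Res_{u=0}\frac{f\,du}{1-y}+\Res_{q=0}f\,\frac{dq}q .
\end{equation}
For the weight $c=0$, Theorem \ref{main} gives the sum of both terms. If $\lambda=0$ and $g\ge1$, the coefficient of $\delta$ in the second term is
\[
4g(-2\kk)^{g-1}\sum_{i=g}^{j}i^2\binom{i+g-2}{2g-2}.
\]
Thus for $\lambda=0$ the formula for \eqref{old} fails at $c=0$ precisely when $j\ge g$.

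\subsection{Contents of the paper}
In \S2 we fix notation and recall diagonal bases. In \S\ref{Smain} we state Theorem \ref{main}, and in \S\ref{Swall} we prove the summation formula. In \S4 we compare the semistable locus with the whole stack. The proof is completed in \S\ref{Sproof}. Odd classes and Higgs bundles are treated in \S\ref{Sodd} and \S\ref{Shiggs}.

\section{Preliminaries}

\subsection{Notation}
Let $g\ge0$ and fix distinct points $p_1,\dots,p_n\in C$, $n\ge1$. Let $G$ be a connected complex reductive group with torsion-free fundamental group.
\begin{itemize}
\item $T$ is a maximal torus, $W$ the Weyl group, $\Phi\supset\Phi^+$ the roots and positive roots, and $\rho$ the half-sum of $\Phi^+$. The Borel subgroup $B$ has roots $-\Phi^+$.
\item $\Gamma$ is the cocharacter lattice and $V=\Gamma\otimes\R$. We write $T=V_\C/2\pi i\Gamma$ additively, so there is a map $\mathrm{Re}:T\to V$.
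\item We fix a faithful representation $R_0$, the standard one for $SL_r$ and $GL_r$, and identify $V^*$ with $V$ by $\scp xx=\mathrm{tr}_{R_0}x^2$. The weight lattice is $\Lambda\subset V$, the coroot of $\alpha$ is $\check\alpha$, and $e^\lambda(x)=e^{\scp\lambda x}$.
\item $w_\Phi=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$, $D=\prod_{\alpha\in\Phi}(1-e^\alpha)$, and $\mathcal R=\C[T][D^{-1}]$.
\item For a subspace $U\subset V$ we write $v=v_U+v^U$ with $v_U\in U$ and $v^U\perp U$. A \emph{root subspace} is a subspace spanned by roots, possibly $0$.
\item A \emph{wall} is a hyperplane $\{a:\scp\alpha{(a+\gamma)^U}=0\}$, where $U$ is a root subspace, $\alpha\in\Phi\setminus U$ and $\gamma\in\Gamma$. The walls are locally finite. A point on no wall is \emph{generic}. If $a$ is generic, then $(a+\gamma)_U$ lies in no root subspace smaller than $U$.
\end{itemize}

\subsection{Parabolic bundles}
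Let $\PP$ be the stack of $G$-bundles with a reduction to $B$ at each $p_i$. A \emph{weight} is a tuple $c=(c_1,\dots,c_n)$ of points in the closure $\overline\Delta$ of
\[
\Delta=\{a\in V: 0<\scp\alpha a<1\text{ for all }\alpha\in\Phi^+\}.
\]
For $\sigma\in W^n$ put $c_\sigma=\sum_i\sigma_ic_i$ and $\sgn\sigma=\prod_i\det\sigma_i$.

Consider a reduction of a parabolic bundle to a parabolic subgroup $P\supset T$. Let $L\supset T$ be the Levi subgroup and $U$ the span of its roots. Represent the degree of the reduction by $d\in\Gamma$, and its position relative to the flags by $\sigma\in W^n$. Its \emph{slope} is
\[
\mu(c)=(d-c_\sigma)^U .
\]
The bundle is \emph{$c$-semistable} if $\scp{\mu(c)}\xi\le0$ for every reduction, including $P=G$, and every $P$-dominant $\xi\in U^\perp$. These bundles form an open substack $\PP(c)\subset\PP$. The inequalities are rational and locally finite in $c$, so we lose nothing by taking $c$ rational, and we always do so.

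If some roots vanish on the $c_i$, then $\PP(c)$ is a flag bundle over the semistable stack with partial flags. Pull-back along a flag bundle preserves Euler characteristics, so partial flags and unmarked curves are included. For example, $G=GL_r$, $n=1$ and $c=\frac dr(1,\dots,1)$ give the semistable bundles of rank $r$ and degree $d$.

\subsection{Vector bundles on the moduli stack}
A representation $R$ of $G$ gives a bundle $\mathcal U_R$ on $\PP\times C$ and a perfect complex $E_R=R\pi_*(\mathcal U_R\otimes\mathcal K^{1/2})$ on $\PP$. Let $\LL$ be a line bundle on $\mathrm{Bun}_G$ such that $\LL^e\simeq\det(E_R)^{-1}$ for some $e>0$ and some virtual representation $R$. Its \emph{level} is the symmetric operator $k$ on $V$ with $e\scp{kx}x=\mathrm{tr}_Rx^2$. Define the symmetric operator $\kk$ by
\[
\scp{\kk x}x=\scp{kx}x+\sum_{\alpha>0}\scp\alpha x^2 .
\]
It commutes with $W$, so every root is an eigenvector, and it maps $\Gamma$ to $\Lambda$. For $SL_r$ it is the scalar $k+r$.

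For $\lambda\in\Lambda^n$, let $\LL(\lambda)$ be the twist of $\LL$ by the line bundles associated to the characters $\lambda_i$ of $B$ at the points $p_i$. Fix representations $R_1,\dots,R_l$ with characters $\phi_1,\dots,\phi_l$, and formal variables $\delta_j$. Our object of study is
\[
\EE=\LL(\lambda)\otimes\exp\Big(\sum_j\delta_jE_{R_j}\Big).
\]
All statements about $\EE$ are meant coefficientwise in $\delta$. The line bundle $\LL_0=\det(E_{R_0})^{-1}$ has level $1$. For sufficiently divisible $m$ we put
\[
\LL_c^m=\LL_0^m(mc),\qquad \EE_m=\EE\otimes\LL_c^m .
\]
Passing from $\EE$ to $\EE_m$ replaces $(k,\lambda)$ by $(k+m,\lambda+mc)$.

\subsection{Diagonal bases}\label{Sdiag}
Let $\Psi$ be a finite set of nonzero vectors spanning a Euclidean space $U$ of dimension $s$. An ordered basis $\bb=(\beta_1,\dots,\beta_s)$ taken from $\Psi$ gives coordinates $u_j=\scp{\beta_j}u$ on $U_\C$. It also gives a form and a cycle
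\[
\omega_\bb=\bigwedge_j\frac{du_j}{2\pi i\,u_j},\qquad Z_\bb=\{|u_j|=\varepsilon_j\},\quad \varepsilon_s\ll\dots\ll\varepsilon_1,
\]
in the complement of the hyperplanes $\beta^\perp$, $\beta\in\Psi$. Integration over $Z_\bb$ computes the iterated residue $\Res_{u_1=0}\cdots\Res_{u_s=0}$. By Brieskorn's theorem, the span of the forms $\omega_\bb$ maps isomorphically onto the top cohomology of the complement.

A set $\DD$ of ordered bases is a \emph{diagonal basis} if the $\omega_\bb$, $\bb\in\DD$, form a basis of this cohomology and the $Z_\bb$ form the dual basis. We use the following construction \cite{Sz1}. Choose one vector of $\Psi$ for each hyperplane and order these vectors. Then the bases in which each $\beta_j$ is the first chosen vector in $\mathrm{span}(\beta_j,\dots,\beta_s)$ form a diagonal basis.

Suppose that $\Psi$ lies in an open half-space. Orient $U$, let $o(\bb)=\pm1$ be the orientation of $\bb$, and let $1_\bb$ be the characteristic function of $\Cone(\bb)$. Up to a fixed volume form, $o(\bb)\omega_\bb$ is the Laplace transform of $1_\bb$. Hence, away from the hyperplanes spanned by elements of $\Psi$ (cf.\ \cite{BV}),
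\begin{equation}\label{cones}
\omega_{\bb'}=\sum_{\bb\in\DD}n_{\bb\bb'}\,\omega_\bb\quad\Longrightarrow\quad o(\bb')1_{\bb'}=\sum_{\bb\in\DD}n_{\bb\bb'}\,o(\bb)1_\bb .
\end{equation}

\section{Main result and wall-crossing in residue formulas}

\subsection{Main result}\label{Smain}
Assume for now that $\kk\alpha\ne0$ for all roots $\alpha$. With $\gamma_i$ running over a basis of $\Gamma$, set
\begin{equation}\label{Q}
\begin{gathered}
Q(x)=\tfrac12\scp{\kk x}x-\sum_j\delta_j\phi_j(x),\qquad H=\det(\partial_{\gamma_i}\partial_{\gamma_j}Q),\\
y^\gamma=(-1)^{\scp{2\rho}\gamma}\exp(\partial_\gamma Q)\quad(\gamma\in\Gamma).
\end{gathered}
\end{equation}
Both $H$ and $y^\gamma$ lie in $\C[T][[\delta]]$, and $\gamma\mapsto y^\gamma$ is a homomorphism.

A \emph{layer} $X\subset T$ is a connected component of an intersection of hypertori $\{e^\alpha=1\}$, $\alpha\in\Phi$. We include $X=T$. Let $\Phi_X$ be the set of roots with $e^\alpha|_X=1$, let $V_X$ be its span, and let $\Gamma_X=\Gamma\cap V_X$. We abbreviate $v_{V_X},v^{V_X}$ to $v_X,v^X$. The layer $X$ is a translate, by a torsion point, of the subtorus with Lie algebra $V_X^\perp\otimes\C$.

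For an ordered basis $\bb$ of $V_X$ taken from $\Phi_X$, and for $x\in X$, put
\[
\Res_{X,\bb}[f](x)=\frac1{[\Lambda\cap V_X:\Z\bb]}\Res_{u_1=0}\cdots\Res_{u_s=0}f(x+u)\,du_1\cdots du_s ,
\]
where $u\in V_X\otimes\C$. For generic $v\in V$, the \emph{constant term} $\CT_{X,v}$ is the average over the compact torus
\[
X_v=\{x\in X:\mathrm{Re}\,x=-v^X\}.
\]
This torus avoids all divisors $e^\alpha=1$ with $\alpha\notin V_X$. Thus $\CT_{X,v}$ is a coefficient of the Laurent expansion in the $e^\alpha$ with $\scp\alpha{v^X}>0$. The composite $\CT_{X,v}\Res_{X,\bb}[f]$ is the integral of $f\,dx$ over the suitably oriented cycle $X_v+Z_\bb$, where $dx$ is the invariant holomorphic volume form with integral $1$ over the maximal compact subgroup of $T$.

The generating function of the $\gamma\in\Gamma_X$ with $\gamma+v_X\in\Cone(\bb)$ is
\[
Y_\bb(v)=\frac{\sum y^\gamma}{\prod_j(1-y^{\check\beta_j})},\qquad\text{summed over }\gamma\in\Gamma_X\text{ with }\gamma+v_X\in\sum_j[0,1)\check\beta_j .
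\]
After expansion in $\delta$, its poles near $X$ lie on the hyperplanes $u_j=0$. Choose a diagonal basis $\DD_X$ of $\Phi_X$, and for $f\in\mathcal R[[\delta]]$ and generic $v$ define
\[
I_X[f](v)=\sum_{\bb\in\DD_X}\CT_{X,v}\Res_{X,\bb}\big[f\,Y_\bb(v)\big].
\]
Note that $I_X[fy^\gamma](\gamma+v)$ depends only on the class of $\gamma$ in $\Gamma/\Gamma_X$.

\begin{lemma}\label{indep}
$I_X[f](v)$ does not depend on $\DD_X$.
\end{lemma}
\begin{proof}
Replacing $\beta_j$ by $-\beta_j$ changes the sign of both $Y_\bb$ and $\Res_{X,\bb}$. So we may assume that two given diagonal bases $\DD,\DD'$ consist of positive roots. By \eqref{cones}, $o(\bb')Y_{\bb'}=\sum_\bb n_{\bb\bb'}o(\bb)Y_\bb$. By duality, $Z_\bb$ is homologous to $\sum_{\bb'}n_{\bb\bb'}Z_{\bb'}$. Hence
$\sum_{\bb'}o(\bb')\int_{Z_{\bb'}}fY_{\bb'}\,du=\sum_\bb o(\bb)\int_{Z_\bb}fY_\bb\,du$
for any volume form $du$, which is the claim.
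\end{proof}

Given a rational $b\in V$, choose $\epsilon\in V$ such that $b+s\epsilon$ is generic for all $0<s\le1$, and define
\begin{equation}\label{Ber}
\Ber_Q[f](b)=\sum_X\ \sum_{\substack{\gamma\in\Gamma/\Gamma_X\\ \gamma+b\in V_X}}I_X[fy^\gamma](\gamma+b+\epsilon).
\end{equation}
The inner sum has at most one term, and there are finitely many layers. Shrinking $\epsilon$ does not change any term.

\begin{theorem}\label{main}
Let $c\in\overline\Delta^{\,n}$ be any weight, let $\lambda\in\Lambda^n$, and put
\[
f_\sigma=H^g\,D^{1-g}\prod_{i=1}^n\frac{e^{\sigma_i(\lambda_i+\rho)}}{w_\Phi}\qquad(\sigma\in W^n).
\]
If $\kk\alpha\neq0$ for all roots $\alpha$, then for any choice of the vectors $\epsilon$ and the diagonal bases,
\begin{equation}\label{eqmain}
\chi(\PP(c),\EE)=\frac1{|W|}\sum_{\sigma\in W^n}\sgn(\sigma)\Ber_Q[f_\sigma](c_\sigma).
\end{equation}
One may drop the factor $1/|W|$ and sum only over the $\sigma$ with $\sigma_1=1$.

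At the remaining, critical, levels, the right-hand side for $\EE_m$ is a polynomial in sufficiently divisible $m\gg0$, and $\chi(\PP(c),\EE)$ is its value at $m=0$.
\end{theorem}

In type A the formula simplifies. For a set partition $\Pi$ of $\{1,\dots,r\}$, let $V_\Pi$ be the span of the roots $\alpha^{ij}$ with $i,j$ in a common block. Let $T_\Pi$ be the layer through the identity with $V_{T_\Pi}=V_\Pi$, and let $\DD_\Pi$ be a diagonal basis for it. Call $\Pi$ \emph{$c$-integral} if the coordinates of $c$ have an integer sum over each block. In that case, for $\bb\in\DD_\Pi$ there is a unique $\gamma_\bb\in\Gamma$ with $\gamma_\bb+c+\epsilon_{V_\Pi}\in\sum_j[0,1)\beta_j$.

\begin{corollary}\label{typeA}
Let $G=SL_r$, $n=1$, $k\ne-r$ and $c\in\overline\Delta$. For every coefficient of $\EE$ on which the centre of $G$ acts trivially,
\begin{multline*}
\chi(\PP(c),\EE)=(-1)^{\binom r2(g-1)}\sum_{\Pi\ c\text{-integral}}\ \sum_{\bb\in\DD_\Pi}\\
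\CT_{T_\Pi,\epsilon}\Res_{u_1=0}\cdots\Res_{u_s=0}\frac{H^g\,w_\Phi^{1-2g}\,e^{\lambda+\rho}\,y^{\gamma_\bb}}{\prod_{\beta\in\bb}(1-y^\beta)}\,du_1\cdots du_s .
\end{multline*}
\end{corollary}
\begin{proof}
Some $\gamma+c$ lies in $V_\Pi$ exactly when $\Pi$ is $c$-integral. Every $\bb\in\DD_\Pi$ generates $\Gamma\cap V_\Pi$, so the numerator of $Y_\bb$ has one term, and there are $[\Lambda\cap V_\Pi:\Z\bb]$ layers with $V_X=V_\Pi$. The centre permutes these layers transitively and preserves the integrand.
\end{proof}

If $c$ is regular, only the partition with one block occurs. The class in \eqref{old} is the coefficient of $\delta$ in $\EE$, with $R_1$ the representation of highest weight $\nu$ and with $\lambda$ shifted by $\frac{\sum\nu_i}r(1,\dots,1,1-r)$. In the notation of \cite{Tr1} we have $\gamma_\bb=-[c]_\bb$, $H=r\,\mathrm{Hess}(Q)$ and $\bigwedge_j dQ_{\check\beta_j}=\mathrm{Hess}(Q)\bigwedge_j du_j$. So we recover \cite[Theorem 3.3]{Tr1}. If $c=0$, every partition occurs, and a block of size $j$ has $(j-1)!$ diagonal basis elements. This gives $r!$ terms, and for $r=2$ they are the two terms of \eqref{r2}.

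\begin{example}
Take $r=3$, $g=1$, $c=0$, $\lambda=-2\rho$ and $\delta=0$, with $\epsilon$ dominant and $\epsilon_2>0$. The partitions contribute as follows:
\[
\begin{array}{c|c|c|c|c}
1|2|3&12|3&1|23&13|2&123\\ \hline
-3\kk^2&\frac32\kk(\kk+1)&\frac32\kk(\kk+1)&0&-\frac12(\kk+1)(\kk+2)
\end{array}
\]
The total is $-\binom{k+2}2$. This is the expected value: the moduli space of semistable bundles is $\mathbb P^2$, and the canonical bundle of the flag variety has Euler characteristic $-1$.
\end{example}

\begin{remark}\label{pgl}
For $G=PGL_2$, $g=n=1$, $c\in\Delta$ and $\EE=\mathcal O$, the right-hand side of \eqref{eqmain} equals $\Res_{u=0}\frac{-e^u\,du}{1-e^{2u}}=\frac12$. So the hypothesis on $\pi_1(G)$ cannot be dropped.
\end{remark}

\subsection{Wall-crossing in residue formulas}\label{Swall}
In this section $\kk$ is positive definite. We work over a local Artinian $\C$-algebra $(A,\mathfrak m)$, such as a truncation of $\C[[\delta]]$, and in \eqref{Q} we allow any $\varphi\in\mathfrak m\otimes\C[T]$ in place of $\sum\delta_j\phi_j$.

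\begin{lemma}\label{est}
Fix $A$, $\varphi$ and a finite-dimensional subspace $\mathcal W\subset A\otimes\mathcal R$. There is a constant $M$, independent of $\kk$, such that for all $f\in\mathcal W$, $\theta\in\Lambda$, $\gamma\in\Gamma$ and generic $v$,
\[
\scp{\theta+\kk\gamma}{v^X}>M|v^X|\quad\Longrightarrow\quad I_X[e^\theta fy^\gamma](v)=0 .
\]
\end{lemma}
\begin{proof}
Since $\mathfrak m$ is nilpotent, $y^\gamma e^{-\kk\gamma}$ lies in a fixed finite-dimensional subspace of $A[T]$, and the poles in $u$ have bounded order. For $\gamma'\in\Gamma_X$ the function $e^{\kk\gamma'}$ is constant on $X$. Hence $\Res_{X,\bb}[e^\theta fy^\gamma Y_\bb(v)]$ is $e^{\theta+\kk\gamma}$ times a linear combination of finitely many fixed rational functions on $X$. Their poles lie on the divisors $e^\alpha=1$, $\alpha\notin V_X$.

We may therefore replace $X_v$ by $X_{sv}$ and let $s\to\infty$. The fixed functions are $O(e^{sM|v^X|})$ for a suitable $M$, while $|e^{\theta+\kk\gamma}|=e^{-s\scp{\theta+\kk\gamma}{v^X}}$.
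\end{proof}

For $f\in A\otimes\mathcal R$ and generic $a$, put
\[
S_a(f)=\sum_X\sum_{\gamma\in\Gamma/\Gamma_X}I_X[fy^\gamma](\gamma+a).
\]
As $\kk$ is positive definite and preserves $V_X$, Lemma \ref{est} shows that this sum is finite, locally uniformly in $a$.

\begin{proposition}\label{wc}
$S_a(f)$ does not depend on $a$.
\end{proposition}
\begin{proof}
The sum is locally constant off the walls. Let $a_0$ lie on exactly one wall, with normal vector $\eta$, and let $a_\pm=a_0\pm\varepsilon\eta$ with $\varepsilon>0$ small. A term can change between $a_-$ and $a_+$ in two mutually exclusive ways.
\begin{enumerate}[(I)]
\item In the term of a layer $X$ with $\eta\in V_X$, lattice points cross a facet of some $\Cone(\bb)$.
\item In the term of a layer $X'$ with $\eta\perp V_{X'}$, the torus $X'_{\gamma+a}$ crosses poles.
\end{enumerate}
Both kinds of change are indexed by the triples $(X,X',\gamma)$ in which $X\subset X'$ are layers, $V_X=V_{X'}\oplus\R\eta$ is an orthogonal sum, $\gamma\in\Gamma/\Gamma_{X'}$, and $\scp\eta{\gamma+a_0}=0$. Indeed, in case (I) the facet is spanned by roots in $\Phi_X\cap\eta^\perp$, which determine $X'$, and the lattice points on its hyperplane form one class modulo $\Gamma_{X'}$. In case (II) the polar divisors that are crossed are the layers $X$. We show that the two changes attached to a triple cancel.

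Choose $\beta\in\Phi_X$ with $\scp\beta\eta>0$. Order the roots of $\Phi_X$, up to sign, so that $\beta$ comes first and $\Phi_{X'}$ comes last. By Lemma \ref{indep} we may use the diagonal bases given by this order. Every element of $\DD_X$ begins with $\beta$. So those with a facet in $\eta^\perp$ are exactly the $\bb=(\beta,\bb')$ with $\bb'\in\DD_{X'}$. For these,
\[
Y_\bb(\gamma+a_+)-Y_\bb(\gamma+a_-)=Y_{\bb'}(\gamma+a_\pm).
\]
Hence the term of $X$ increases by
\[
J=\sum_{\bb'\in\DD_{X'}}\CT_{X,\gamma+a_\pm}\Res_{X,(\beta,\bb')}\big[fy^\gamma Y_{\bb'}(\gamma+a_\pm)\big].
\]

In the term of $X'$, passing from $a_-$ to $a_+$ decreases $|e^\beta|$ through the value $1$. By the residue theorem in this one direction, the divisor $X\subset X'$ decreases the term by the sum over $\bb'$ of the integrals of $fy^\gamma Y_{\bb'}\,dx$ over the cycles
\[
X_{\gamma+a_\pm}+\{\text{small positive circle in }\C\eta\}+Z_{\bb'} .
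\]
Here $Z_{\bb'}$ is much smaller than the circle. This cycle is homotopic to $X_{\gamma+a_\pm}+Z_{(\beta,\bb')}$, so the decrease equals $J$.
\end{proof}

Let $\Sol$ be the set of $x\in T(A)$ such that $y^\gamma(x)=1$ for all $\gamma\in\Gamma$ and $D(x)$ is invertible.

\begin{theorem}\label{sum}
For all $f\in A\otimes\mathcal R$ and all generic $a$,
\[
\sum_{x\in\Sol}\frac{f(x)}{H(x)}=\sum_X\sum_{\gamma\in\Gamma/\Gamma_X}I_X[fy^\gamma](\gamma+a).
\]
\end{theorem}
\begin{proof}
By definition $S_a(fy^\gamma)=S_{a-\gamma}(f)$. So by Proposition \ref{wc}, both sides vanish on the ideal generated by the elements $y^\gamma-1$. Since $H$ is invertible, Hensel's lemma identifies the quotient of $A\otimes\mathcal R$ by this ideal with $A^{\Sol}$. The subspace $D^NA[T]$ maps onto this quotient for every $N$. It therefore suffices to take $f\in D^NA[T]$ with $N$ large.

Then every $fy^\gamma Y_\bb$ is holomorphic near $X$, so only the layer $X=T$ contributes, and $S_a(f)=\sum_{\gamma\in\Gamma}\int fy^\gamma\,dx$ over the compact torus. Substitute $x'=x-\kk^{-1}\nabla\varphi(x)$. This substitution is the identity modulo $\mathfrak m$, so it preserves integrals of top forms. Its Jacobian is $H/H_0$, where $H_0=[\Lambda:\kk\Gamma]$, and it turns $y^\gamma$ into $(-1)^{\scp{2\rho}\gamma}e^{\kk\gamma}$.

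Finite Fourier inversion now gives the sum of $f/H$ over all $H_0$ solutions of the equations $y^\gamma=1$. At a solution outside $\Sol$ we have $D(x)\in\mathfrak m$, hence $f(x)=0$.
\end{proof}

\section{Euler characteristics and the Harder--Narasimhan stratification}

\subsection{The index on the whole stack}
We use the following form of \cite[Theorem 2.15]{TW2}. The quadratic form called $h'$ there is $-\scp{\kk\,\cdot}\cdot$.

\begin{theorem}[Teleman--Woodward]\label{TW}
Let $\kk$ be positive definite, and let $R'_1,\dots,R'_n$ be virtual representations with characters $\phi'_1,\dots,\phi'_n$. Then
\[
\chi\Big(\mathrm{Bun}_G,\LL\otimes e^{\sum\delta_jE_{R_j}}\otimes\bigotimes_i\mathcal U_{R_i'}|_{p_i}\Big)=\frac1{|W|}\sum_{x\in\Sol}\Big(\frac{H(x)}{D(x)}\Big)^{g-1}\prod_i\phi'_i(x).
\]
\end{theorem}

The index does not depend on the positions of the points \cite[Definition 1.6]{TW2}, which is why we may take them distinct. Since $\PP$ is a $(G/B)^n$-bundle over $\mathrm{Bun}_G$, the Borel--Weil--Bott theorem and the Weyl character formula give
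\begin{equation}\label{stack}
\chi(\PP,\EE)=\frac1{|W|}\sum_{\sigma\in W^n}\sgn(\sigma)\sum_{x\in\Sol}\frac{f_\sigma(x)}{H(x)} .
\end{equation}
The group $W$ preserves $\Sol$ and permutes the functions $\sgn(\sigma)f_\sigma$. So here we may drop $1/|W|$ and require $\sigma_1=1$.

\subsection{The stratification}
Let $a\in\Delta^n$ be a rational weight such that all $a_\sigma$ are generic. We recall the following facts from \cite{Te,TW1,He} and \cite[\S8]{AHH}.

Every parabolic bundle has a canonical reduction. Its slope $\mu(a)$ is strictly dominant, and its Levi bundle is semistable up to the central shift of $a$ by $\mu(a)$. Any other reduction, with slope $\mu'(a)$ and a dominant vector $\xi'$, satisfies
\begin{equation}\label{max}
\scp{\mu'(a)}{\xi'}\le|\mu(a)|\,|\xi'| .
\end{equation}
The numerical types $\tau$ of canonical reductions index a $\Theta$-stratification of $\PP$, ordered by $|\mu(a)|$, with finitely many strata below any bound. The centre $\ZZ_\tau$ of a stratum is a stack of semistable parabolic $L$-bundles. It has finite type and a proper good moduli space. Its cocharacter $\xi_\tau$ is a positive multiple of $\mu(a)$. By genericity all points of $\ZZ_\tau$ are stable, so their automorphism groups contain the connected centre $Z(L)^0$ with finite index.

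The next statement is non-abelian localization; see \cite{Te} and \cite[\S1]{TW2} for smooth stacks and \cite{HL1,HL2} in general.

\begin{theorem}\label{loc}
Let $\mathcal Y$ be a quasi-smooth derived stack with a $\Theta$-stratification, let $\mathcal Y'$ be an initial open union of strata, and let $E$ be a perfect complex. Let $N_\tau^\pm$ be the parts of positive and negative $\xi_\tau$-weight of the tangent complex on $\ZZ_\tau$.
\begin{enumerate}[(i)]
\item If $E\otimes\det N^-_\tau$ has only negative weights for every stratum outside $\mathcal Y'$, then $R\Gamma(\mathcal Y,E)=R\Gamma(\mathcal Y',E)$.
\item If $\mathcal Y'$ has finitely many strata and their centres have proper good moduli spaces, then $\chi(\mathcal Y',E)=\sum_\tau\chi(\ZZ_\tau,E\otimes\mathcal N_\tau)$, where
\[
\mathcal N_\tau=\Sym\big(N^-_\tau\oplus(N^+_\tau)^\vee\big)\otimes\det N_\tau^-[-\mathrm{rk}\,N^-_\tau].
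\]
Only the weight zero part of $E\otimes\mathcal N_\tau$ contributes, and this part is perfect.
\end{enumerate}
\end{theorem}

\subsection{Dependence on the level}

\begin{proposition}\label{poly}
Let $c\in\overline\Delta^{\,n}$ and fix a coefficient of $\EE$. For sufficiently divisible $m\in\Z$, including $m=0$, the number $\chi(\PP(c),\EE_m)$ is a polynomial in $m$. For such $m\gg0$ it equals $\chi(\PP,\EE_m)$.
\end{proposition}
\begin{proof}
Fix finitely many rational generators of each dominant cone. Since $c$ is rational, there is $\kappa>0$ such that, for all reductions, every nonzero value of $|\mu(c)|$ or of $|\scp{\mu(c)}\xi|/|\xi|$ is at least $\kappa$, where $\xi$ is a root or one of these generators. Choose $a$ as above with $\sum|a_i-c_i|<\kappa/3$. Then $|\mu(a)-\mu(c)|<\kappa/3$ for every reduction.

We claim that $\PP(c)$ is the union of the $a$-strata whose canonical reduction has $\mu(c)=0$. These are the strata with $|\mu(a)|<\kappa/3$.

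Since $\mu(a)$ is dominant, so is $\mu(c)$, by the choice of $\kappa$. If the bundle is $c$-semistable, taking $\xi=\mu(c)$ gives $\mu(c)=0$. Conversely, let $\mu(c)=0$. By \eqref{max}, $\scp{\mu'(c)}{\xi'}<\frac23\kappa|\xi'|$ for every reduction and every generator $\xi'$. Hence $\scp{\mu'(c)}{\xi'}\le0$, and the claim follows.

By Riemann--Roch on $C$, a cocharacter $\xi$ of $Z(L)^0$ acts on $\LL_0|_{\ZZ_\tau}$ with weight $-\scp d\xi$. It therefore acts on $\LL_c^m$ with weight
\begin{equation}\label{wt}
-m\scp{\mu(c)}\xi .
\end{equation}
The $\xi$-weights of the $E_{R_j}$ are $O(|\xi|)$. Those of $\LL(\lambda)$ and $\det N^-_\tau$ are $O((1+|\mu(c)|)|\xi|)$, again by Riemann--Roch. These bounds are uniform in $\tau$. On a stratum outside $\PP(c)$ we have $|\mu(c)|\ge\kappa$ and $\scp{\mu(c)}{\xi_\tau}\ge\frac13|\mu(c)||\xi_\tau|$. So for $m\gg0$, Theorem \ref{loc}(i) applies to all these strata at once. This proves the second assertion.

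On a stratum inside $\PP(c)$, \eqref{wt} shows that $Z(L)^0$ acts trivially on $\LL_c^m$. The automorphism groups have boundedly many components, so for sufficiently divisible $m$ this line bundle descends to the good moduli space of $\ZZ_\tau$ \cite[Theorem 10.3]{Al}. The weight zero part of $\EE_m\otimes\mathcal N_\tau$ is a fixed perfect complex twisted by $\LL_c^m$. Push-forward to the good moduli space is exact and preserves coherence. By Snapper's theorem, each term in Theorem \ref{loc}(ii) is a polynomial in $m$.
\end{proof}

\section{Proof of Theorem \ref{main} and some generalizations}

\subsection{Proof of Theorem \ref{main}}\label{Sproof}
Truncate $\C[[\delta]]$ to an Artinian algebra, and let $m$ be large and sufficiently divisible. A superscript $(m)$ indicates the data attached to $\EE_m$. By Proposition \ref{poly}, $\chi(\PP(c),\EE_m)$ is given by \eqref{stack}. Fix $\sigma$, put $b=c_\sigma$, and apply Theorem \ref{sum} to $f^{(m)}_\sigma$ with $a=b+\epsilon$.

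We first discard the terms with $z=(\gamma+b)^X\ne0$. The nonzero values of $|z|$ are bounded below by some $\kappa>0$, and we may shrink $\epsilon$ so that $|\epsilon|<\kappa/3$. Put $v=z+\epsilon^X$. Then $\scp zv\ge\frac13|z||v|$, and so
\[
\scp{mb+(\kk+m)\gamma}v=m\scp zv+\scp{\kk\gamma}v\ge\Big(\frac m3|z|-M'(1+|z|)\Big)|v|,
\]
with $M'$ independent of $m$ and $\gamma$. The functions $e^{-mb}f_\sigma^{(m)}$ lie in a fixed finite-dimensional space, because $H^{(m)}$ is a polynomial in $m$. By Lemma \ref{est}, all these terms vanish once $m$ is large. The remaining terms are those of \eqref{Ber}. Thus \eqref{eqmain} holds for $\EE_m$, in both of its forms.

Now consider a remaining term as a function of $m$. The vector $\gamma+b\in V_X$ is rational, and $X$ contains a torsion point. Hence, for sufficiently divisible $m$ and all $x\in X$,
\[
e^{m(\gamma+b)}(x+u)=e^{m\scp{\gamma+b}u}.
\]
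The same holds with $\gamma+b$ replaced by any element of $\Gamma_X$. Write $\kk\beta=\kk_\beta\beta$ for $\beta\in\Phi$. The residue involves only finitely many coefficients of the expansion in $u$. So it is a polynomial in $m$ and the $(\kk_\beta+m)^{-1}$, whose coefficients are fixed rational functions on $X$.

The right-hand side of \eqref{eqmain} for $\EE_m$ is therefore a rational function of $m$. It agrees with the polynomial $\chi(\PP(c),\EE_m)$ at infinitely many values, and hence identically. Setting $m=0$ proves the theorem, including the statement on critical levels. \qed

\subsection{Odd classes}\label{Sodd}
Let $C_1,\dots,C_{2s}$ be $1$-cycles on $C$, and let $R_1',\dots,R'_{2s}$ be representations with characters $\phi'_i$. As in \cite[Definition 1.6]{TW2}, the index on $\PP(c)$ of $\EE$ times the odd classes $\mathcal U_{R_i'}/[C_i]$ is defined as follows. Push $\EE\otimes\boxtimes_i\mathcal U_{R_i'}$ forward from $\PP(c)\times C^{2s}$ to $C^{2s}$, and pair the result with $C_1\times\dots\times C_{2s}$.

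If $\kk$ is invertible, this index is given by \eqref{eqmain} with each $f_\sigma$ multiplied by the Pfaffian
\[
\mathrm{Pf}\Big(\#(C_i\cap C_j)\,\scp{(\nabla^2Q)^{-1}\nabla\phi'_i}{\nabla\phi'_j}\Big),
\]
with the orientation conventions of \cite{TW2}. Indeed, \cite[Theorem 2.18]{TW2} inserts this factor into \eqref{stack}. Proposition \ref{poly} holds with values in $K_0(C^{2s})$, since the extra factors have weights $O(|\xi|)$. Each $\delta$-coefficient of the Pfaffian lies in a fixed finite-dimensional subspace of $\C[T]$, and is a rational function of $m$ that is regular at $0$. So the argument of \S\ref{Sproof} applies unchanged.

\subsection{Higgs bundles}\label{Shiggs}
Let $G=SL_r$, and let $c\in\Delta^n$ be a rational weight with all $c_\sigma$ generic. Every chamber of regular weights contains such a $c$. Let $\mathbb T$ be the tangent complex of $\PP$. The quasi-smooth derived stack $\HH=\mathrm{Spec}_\PP\Sym\mathbb T$ parametrizes strongly parabolic Higgs bundles. Its stable locus $\HH(c)$ is a $\mu_r$-gerbe over a smooth quasi-projective variety, on which the scaling action of $\C^*$ has projective fixed locus (see \cite{Yo,Tr2}). We write $\chi_t$ for the equivariant Euler characteristic, with $t$ recording the degree in $\Sym\mathbb T$.

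In this section we define $H$, $y^\gamma$ and $Y_\bb$ using
\[
Q^t=Q+\sum_{\alpha\in\Phi}\mathrm{Li}_2(te^\alpha),\qquad\text{so that}\quad y^\gamma=e^{\partial_\gamma Q}\prod_{\alpha\in\Phi}(1-te^\alpha)^{-\scp\alpha\gamma}.
\]
We put
\[
f^t_\sigma=H^g\Big((1-t)^{r-1}D\prod_{\alpha\in\Phi}(1-te^\alpha)\Big)^{1-g}\prod_{i=1}^n\frac{e^{\sigma_i(\lambda_i+\rho)}}{w_\Phi\prod_{\alpha>0}(1-te^{\sigma_i\alpha})}.
\]
For a layer $X$ and a vector $v$ of the form $(\gamma+c_\sigma)^X$, define a rational function on $X$ by
\[
F_{X,v}=\sum_{\substack{\sigma\in W^n,\ \gamma\in\Gamma/\Gamma_X\\(\gamma+c_\sigma)^X=v}}\sgn(\sigma)\sum_{\bb\in\DD_X}\Res_{X,\bb}\big[f^t_\sigma\,y^\gamma\,Y_\bb(\gamma+c_\sigma)\big].
\]

Take $t>0$ small. Consider the following functions $q_j$ on $X$: the $1-te^\alpha$ with $\alpha\notin V_X$, and the $1-e^\alpha$ with $\scp\alpha v>0$. Write $q_j=1-\zeta_je^{-\psi_j}$, where $\psi_j=-\alpha^X$ and $\zeta_j$ is a constant. Then $|\zeta_je^{-\psi_j}|<1$ on $X_v$.

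For $p\in X$, let $\Psi_p$ be the set of $\psi_j$ with $q_j(p)=0$. It lies in an open half-space, because each of its elements pairs positively with $-v-\mathrm{Re}\,p$. There are finitely many $p$ for which $\Psi_p$ spans $V_X^\perp$. For each of them choose a diagonal basis $\DD_p$ of $\Psi_p$, and define the total Jeffrey--Kirwan residue
\[
\JK_{X,v}(F)=\sum_p\ \sum_{\substack{\mathbf C\in\DD_p\\ v\in\Cone(\mathbf C)}}\Res_{p,\mathbf C}[F].
\]
Here $\Res_{p,\mathbf C}$ is the iterated residue at $p$, divided by the index of $\Z\mathbf C$ in the projection of $\Lambda$ to $V_X^\perp$. If $X$ is a point, $\JK_{X,v}$ is evaluation at that point.

\begin{theorem}\label{higgs}
For all $r\ge2$, $g\ge0$, $n\ge1$, $k\ne-r$ and $\lambda\in\Lambda^n$,
\[
\chi_t(\HH(c),\EE)=\frac1{r!}\sum_X\sum_v\JK_{X,v}(F_{X,v}).
\]
For each coefficient in $\delta$, only finitely many terms are nonzero.
\end{theorem}

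For $r=2$ and $n=1$, write $q=e^u=e^\alpha$ and $y=y^\alpha$. For classes on which the centre acts trivially, the theorem gives
\[
\Res_{u=0}\frac{f^t_1\,du}{1-y}+\sum_{j\ge0}\Res_{q=t}f_1^ty^j\frac{dq}q-\sum_{j<0}\Res_{q=1/t}f^t_1y^j\frac{dq}q .
\]
This is the rank 2 formula of \cite{Tr2}, with $t$ inverted.

The difficulty in higher rank is that the individual residues in $F_{X,v}$ may have poles outside the divisors $q_j=0$. We first show that these poles cancel, by applying Theorem \ref{main} to Levi subgroups.

\begin{lemma}\label{poles}
Fix a coefficient in $\delta$. For sufficiently divisible $m$ with $\kk+m\neq0$,
\[
F^{(m)}_{X,v}=P\,e^{mv+\kk\gamma}\prod_{\alpha\notin V_X}(1-te^\alpha)^{-\scp\alpha\gamma-N}(1-e^\alpha)^{-N}.
\]
Here $\gamma\in\Gamma$ is at bounded distance from $v$, and $P$ is a polynomial in $m$ with coefficients in $\C(t)\otimes\mathcal W$. The bound, the integer $N$ and the finite-dimensional space $\mathcal W\subset\C[X]$ do not depend on $v$.
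\end{lemma}
\begin{proof}
By Weyl symmetry, $y^\beta=1$ on the hypertorus $e^\beta=1$. So for $\beta\in\Phi_X$ and $\delta=0$, the function $1-y^\beta(x+u)$ is $\scp\beta u$ times a function whose value at $u=0$ is $-h_\beta$, where
\[
h_\beta=\kk+m+\frac12\sum_{\alpha\in\Phi}\scp\alpha\beta^2\frac{te^\alpha}{1-te^\alpha}.
\]
Choose the representatives $\gamma$ with $(\gamma+c_\sigma)_X$ bounded, and expand in $u$ as in \S\ref{Sproof}. This gives the stated formula with an extra denominator $P_0$, a fixed power of $\prod_\beta h_\beta$.

The polynomial $P_0$ is monic in $m$, and modulo $t$ it is a power of $\kk+m$. Divide the numerator by $P_0$ with remainder. The quotient has the required form. The $t$-coefficients of the remainder divided by $P_0$ contain only negative powers of $\kk+m$. It is thus enough to show that each $t$-coefficient of $e^{-mv}F^{(m)}_{X,v}$ is a polynomial in $m$.

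Let $U=V_X$, and let $L$ be the Levi subgroup with roots $\Phi\cap U$. Its fundamental group is torsion-free. The layers with span $U$ are the components of its centre $Z$. By Fourier inversion, it suffices to prove, coefficientwise in $t$, that
\begin{equation}\label{four}
\sum_{X\subset Z}\CT_{X,v}\big(\theta\,e^{-mv}F^{(m)}_{X,v}\big)
\end{equation}
is a polynomial in $m$ for every character $\theta$ of $Z$.

There is a $W_L$-invariant Laurent polynomial $\tilde\theta$ such that $\tilde\theta(x+u)=\theta(x)$ to any prescribed order in $u\in U_\C$, for all $x\in Z$. To construct it, extend $\theta$ to a character of $T$, correct the dependence on $u$ by a polynomial in the $e^\alpha$, $\alpha\in\Phi\cap U$, and average over $W_L$. We may then move $\theta e^{-mv}$ inside the residues as $\tilde\theta e^{-mv}$.

Split the sum defining $F_{X,v}$ into cosets $\sigma\in W_L^n\sigma^0$. Choose $\sigma^0$ so that every $\sigma_i^0c_i$ is dominant for $L$. Then
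\[
c'=(\sigma_1^0c_1-v,\ \sigma_2^0c_2,\ \dots,\ \sigma_n^0c_n)
\]
is a generic weight for $L$. If $\mathfrak u$ is the nilradical of a parabolic subalgebra with Levi factor $\mathrm{Lie}(L)$, then $\LL\otimes\det(E_{\mathfrak u})^{-1}$ is a line bundle for $L$ with the same shifted level $\kk$. The dilogarithm term in $Q^t$ is a power series in $t$ whose coefficients are virtual characters of $L$.

Expand $\tilde\theta f^t_\sigma$ in $t$ and in the $e^\alpha$ with $\scp\alpha v>0$, $\alpha\notin U$. The quotient of the Weyl denominators of $G$ and $L$ is $W_L$-invariant. So, for $\sigma=\sigma'\sigma^0$, we obtain a series of the functions $f_{\sigma'}$ of Theorem \ref{main} for $L$ and $Q^t$, with varying $\lambda$ and with coefficients independent of $\sigma'$. At a given order in $t$ and $\delta$, only finitely many terms have total weight zero under $Z^0$, and this condition does not involve $m$.

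Because $c'$ is generic, the only layers in \eqref{Ber} for $(L,c')$ are the components of $Z$. Hence the contribution of the coset to \eqref{four} is a fixed finite linear combination of right-hand sides of \eqref{eqmain} for $(L,c')$, twisted by $\LL_{c'}^m$. By Theorem \ref{main} and Proposition \ref{poly}, it is a polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higgs}]
Fix a coefficient in $\delta$, and let $m$ be sufficiently divisible.

\emph{Step 1: large $m$.} The Harder--Narasimhan filtrations by Higgs subbundles define a $\C^*$-invariant $\Theta$-stratification of $\HH$. As in the non-parabolic case \cite{HL1}, this holds because these filtrations are unique, lie in proper flag schemes, and have no infinitesimal deformations. The tangent complex of $\HH$ has class $\mathbb T+\mathbb T^\vee$. So the weight estimates in the proof of Proposition \ref{poly} hold, with $a=c$, and Theorem \ref{loc}(i) gives
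\[
\chi_t(\HH(c),\EE_m)=\sum_{j\ge0}t^j\chi(\PP,\EE_m\otimes\Sym^j\mathbb T)\qquad(m\gg0).
\]
The right-hand side is computed as in \cite[\S6]{TW2} and \cite{AGP,HL1}. For the purposes of the index, $\mathbb T$ is the sum of $-E_{\mathfrak g}+(g-1)\,\mathcal U_{\mathfrak g}|_{p_1}$ and the tangent bundles of the flag varieties. The Adams operations satisfy $\psi^jE_{\mathfrak g}=\frac1jE_{\psi^j\mathfrak g}$, whence
\[
\sum_jt^j\Sym^j(-E_{\mathfrak g})=\exp\Big(-\sum_{j\ge1}\frac{t^j}{j^2}E_{\psi^j\mathfrak g}\Big).
\]
So \eqref{stack} holds with $Q^t$ and $f^t_\sigma$ in place of $Q$ and $f_\sigma$. Apply Theorem \ref{sum} with $a=c_\sigma$, over truncations of $\C[[t,\delta]]$. We obtain
\begin{equation}\label{hct}
\chi_t(\HH(c),\EE_m)=\frac1{r!}\sum_X\sum_v\CT_{X,v}\big(F^{(m)}_{X,v}\big)\qquad(m\gg0).
\end{equation}
By Lemma \ref{poles}, each term converges for small $t$.

\emph{Step 2: there are $R$ and $m_0$ such that all terms with $|v|>R$ vanish for $m\ge m_0$.} Arrange the coordinates of $v$ in decreasing order. Two consecutive ones differ by at least $|v|/r^2$. Let $\xi\in V$ be the projection of the indicator vector of the coordinates above this gap. Then $\xi\in V_X^\perp$ and $\scp v\xi\ge|v|/2r^2$. Moreover, $\pm\scp\alpha\xi>0$ implies $\pm\scp\alpha v\ge|v|/r^2$.

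If $|v|$ is large, Lemma \ref{poles} shows that $F^{(m)}_{X,v}$ has no pole along $te^\alpha=1$ when $\scp\alpha\xi<0$. So we can move the contour to $\mathrm{Re}\,x=-v-s\xi$, for any $s>0$, without crossing a pole. As $s\to\infty$, the integrand is
\[
O\big(\exp(s(M|v|-m\scp v\xi))\big),
\]
with $M$ independent of $v$ and $m$. It tends to zero if $m>2r^2M$.

\emph{Step 3: for fixed $X$ and $v$, $\CT_{X,v}(F^{(m)}_{X,v})=\JK_{X,v}(F^{(m)}_{X,v})$ for $m\gg0$.} This is the partition function formula of Szenes and Vergne \cite{SV}, and we recall the argument. By Lemma \ref{poles} and partial fractions over $\C(t)$, it suffices to treat
\[
F=e^{mv+\theta}\prod_{j\in J}q_j^{-n_j},
\]
where $\theta$ is a fixed character and the $\psi_j$, $j\in J$, are linearly independent. By genericity, $v$ is not in the span of fewer than $\dim X$ of the vectors $\psi_j$.

If $v\notin\Cone(\psi_j:j\in J)$, the expansion in the $e^{-\psi_j}$ has no constant term for large $m$. Otherwise the $\psi_j$ form a basis, and $v$ has positive coordinates in it. Then $F$ vanishes to high order as any $e^{\psi_j}\to0$. Shrinking the contour in each of these variables gives the sum of the residues at the common zeros of the $q_j$. In both cases \eqref{cones} shows that $\JK_{X,v}(F)$ has the same value.

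\emph{Step 4: extrapolation.} Each point $p$ is a torsion point times a rational power of $t$. By Lemma \ref{poles}, $\JK_{X,v}(F^{(m)}_{X,v})$ is therefore a finite sum $\sum_bt^{bm}P_b(m)$, with rational exponents $b$ and polynomials $P_b$. Such a function is determined by its values at large $m$. By Steps 2 and 3, it vanishes identically if $|v|>R$.

Localization to the $\C^*$-fixed locus shows that $\chi_t(\HH(c),\EE_m)$ has the same form. By \eqref{hct} and Steps 2 and 3, the two sides of the theorem agree for $\EE_m$ when $m\gg0$. Hence they agree at $m=0$.
\end{proof}

\begin{thebibliography}{AHH}
\bibitem[Al]{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem[AGP]{AGP} J. E. Andersen, S. Gukov, D. Pei, \emph{The Verlinde formula for Higgs bundles}, arXiv:1608.01761.
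\bibitem[BV]{BV} M. Brion, M. Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).
\bibitem[FT]{FT} C. Felisetti, O. Trapeznikova, \emph{Intersection theory on singular moduli spaces of vector bundles: a parabolic approach}, arXiv:2603.01946.
\bibitem[HL1]{HL1} D. Halpern-Leistner, \emph{The equivariant Verlinde formula on the moduli of Higgs bundles}, with an appendix by C. Teleman, arXiv:1608.01754.
\bibitem[HL2]{HL2} D. Halpern-Leistner, \emph{A categorical perspective on non-abelian localization}, arXiv:2509.24009.
\bibitem[He]{He} J. Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).
\bibitem[JK]{JK} L. Jeffrey, F. Kirwan, \emph{Intersection theory on moduli spaces of holomorphic bundles of arbitrary rank on a Riemann surface}, Ann. of Math. 148 (1998).
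\bibitem[KM]{KM} I. Karpov, M. Moreira, \emph{Generalized K-theoretic invariants and wall-crossing via non-abelian localization}, arXiv:2512.22360.
\bibitem[LM]{LM} Y. Loizides, E. Meinrenken, \emph{The decomposition formula for Verlinde sums}, Ann. Inst. Fourier 72 (2022), 1207--1248.
\bibitem[Me]{Me} E. Meinrenken, \emph{Witten's formulas for intersection pairings on moduli spaces of flat $G$-bundles}, Adv. Math. 197 (2005).
\bibitem[Sz1]{Sz1} A. Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Int. Math. Res. Not. (1998).
\bibitem[Sz2]{Sz2} A. Szenes, \emph{Residue theorem for rational trigonometric sums and Verlinde's formula}, Duke Math. J. 118 (2003).
\bibitem[ST]{ST} A. Szenes, O. Trapeznikova, \emph{The parabolic Verlinde formula: iterated residues and wall-crossings}, Geom. Topol. 28 (2024), 2259--2311.
\bibitem[SV]{SV} A. Szenes, M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003).
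\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[TW1]{TW1} C. Teleman, C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).
\bibitem[TW2]{TW2} C. Teleman, C. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009); numbering as in arXiv:math/0312154.
\bibitem[Tr1]{Tr1} O. Trapeznikova, \emph{Tautological bundles on parabolic moduli spaces: Euler characteristics and Hecke correspondences}, arXiv preprint (2022).
\bibitem[Tr2]{Tr2} O. Trapeznikova, \emph{Residue formulas for equivariant Euler characteristics on parabolic $SL_2$- and $SL_3$-Higgs moduli spaces}, arXiv:2611.39075.
\bibitem[Wi]{Wi} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. 9 (1992).
\bibitem[Yo]{Yo} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. 33 (1993).
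\end{thebibliography}
\end{document}
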